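# Borel Separability in Büchi VASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Disjoint coverability languages of vector addition systems with states (VASS) can always be separated by a regular language. For Büchi VASS, which read infinite words, this is known to be false, and their languages need not even be Borel. We identify a class of separators that always suffices: any two disjoint Büchi VASS languages are separated by a computable Boolean combination of languages of co-Büchi one-counter nets, and hence by a Boolean combination of $F_\sigma$ sets. We also decide when a simpler separator exists. Separability is $\mathsf{EXPSPACE}$-complete for every Borel class $\mathbf\Sigma^0_\xi$ or $\mathbf\Pi^0_\xi$, and for every finite level of the difference hierarchy over $F_\sigma$. The first result combines Farkas' Lemma with an exchange argument on paths. The second rests on finite witnesses of inseparability that we call nested lassos.

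## 1 Introduction

A set $S$ *separates* a language $L_1$ from a language $L_2$ if it contains $L_1$ and avoids $L_2$. A separator explains why two systems have no common behavior, and the explanation is useful when it is much simpler than the systems. For a given class of systems, there are thus two questions. Which separators suffice for *all* disjoint pairs? And can one decide whether a given pair has a separator of a prescribed kind?

For coverability languages of *vector addition systems with states* (VASS, equivalently Petri nets), the first question has a strong answer. Any two disjoint such languages are separated by a regular language. This even holds for all well-structured transition systems [6, 15].

**Separability in Büchi VASS.** The counterpart of coverability over infinite words is Büchi acceptance, where disjointness expresses liveness. Baumann, Meyer, and Zetzsche showed that the theorem above fails in this setting: some disjoint Büchi VASS languages have no $\omega$-regular separator [3]. Whether one exists is decidable [3], and in fact $\mathsf{EXPSPACE}$-complete [2]. These results leave open what separates the remaining pairs.

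There is reason to expect complicated separators. Büchi VASS accept languages that are complete for $\mathbf\Sigma^0_\xi$, for every recursive ordinal $\xi\ge1$. A single counter suffices for a non-Borel language, and it is undecidable whether the language of a Büchi VASS is Borel [9]. Lusin's separation theorem [13] provides some Borel separator for each disjoint pair, but it gives neither a finite bound on its rank nor an automaton.

We answer both questions for Büchi VASS.

1. Every disjoint pair is separated by a computable Boolean combination of languages of *co-Büchi one-counter nets*. Topologically, these separators are as simple as $\omega$-regular languages: they are Boolean combinations of $F_\sigma$ sets.
2. Separability is $\mathsf{EXPSPACE}$-complete for each Borel class $\mathbf\Sigma^0_\xi$ or $\mathbf\Pi^0_\xi$, and for each finite level of the difference hierarchy over $F_\sigma$.

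To our knowledge, no finite bound on the rank of separators was known, and decidability was unknown already for $F_\sigma$ separators. Unlike its finite-word predecessor, the first result does not extend to well-structured systems. We show that it fails once counters can be reset.

**Key ingredients.** If two Büchi VASS are disjoint for all initial counter values, Farkas' Lemma yields a weighted sum of counters that cannot grow along the cycles of a component of their product. This sum speaks about *pairs of paths*, whereas a separator has to speak about *words*. We split it into two halves, one for each VASS, and let a one-counter net test whether a half can be kept bounded from below. If a test fails, it excludes one of the languages. If both succeed, an exchange argument involving four paths shows that the sum is conserved. This lowers the dimension of the space of cycle effects, and we proceed by induction.

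For decidability, the obstacle is nondeterminism. A witness of inseparability has to alternate between the two languages infinitely often, and each alternation may abandon a run and call for a new one. We show that the new runs can always be branched off from finitely many runs that wait in the background. This leads to a finite pattern, the *nested lasso*, whose size we bound doubly exponentially.

**Related work.** Over finite words, regular separability is also decidable for VASS reachability languages [16]. Over infinite words, Landweber [18] and Wagner [29] showed how to compute the topological complexity of an $\omega$-regular language from nested loops in a deterministic automaton. Nested lassos generalize these loops. Hugenroth solved the corresponding separation problem for $\omega$-regular inputs [11], and Clemente and Skrzypczak studied separators with prescribed priorities for regular tree languages [4]. Skrzypczak proved that two disjoint $\omega B$-regular languages, and likewise two disjoint $\omega S$-regular languages, have an $\omega$-regular separator [27].

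Our proofs use several known techniques. The application of Farkas' Lemma to cycle effects (Lemma 4.2) is as in [3], see also [7]. Cutting off counters at a threshold is familiar from separators for coverability languages [6, 17], and induction on the dimension of cycle spaces appears in [20]. Our exchange argument is related to the separation of max-plus from min-plus automata [5, 22]. The pruning in Section 5 is the standard method for covering analytic sets by closed sets [14, 28]. The length bounds adapt arguments of Rackoff [25] and Leroux [19], and accelerations are treated as transitions in [8].

## 2 Preliminaries

**Topology.** Fix a finite alphabet $\Sigma$. For $w\in\Sigma^\omega$, we write $w[t,m)$ for the prefix of length $m$ without its first $t$ letters. For $u\in\Sigma^*$ and $M\subseteq\Sigma^\omega$, let $u^{-1}M=\{w\mid uw\in M\}$. The *open* sets are those of the form $U\Sigma^\omega$ with $U\subseteq\Sigma^*$. An $F_\sigma$ set is a countable union of closed sets. The Borel classes $\mathbf\Sigma^0_1$ and $\mathbf\Sigma^0_2$ consist of the open and the $F_\sigma$ sets, and $\mathbf\Pi^0_\xi$ consists of the complements of the sets in $\mathbf\Sigma^0_\xi$. The *difference hierarchy* is given by
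$$\mathsf{Diff}_0=\{\emptyset\},\qquad \mathsf{Diff}_{n+1}=\{A\setminus S\mid A\text{ is }F_\sigma,\ S\in\mathsf{Diff}_n\}.$$
These classes increase with $n$ and are closed under continuous preimages. Their union is the Boolean algebra generated by the $F_\sigma$ sets, which lies in $\mathbf\Sigma^0_3\cap\mathbf\Pi^0_3$ [13, §22]. Let $\mathsf{Par}_h\subseteq[1,h]^\omega$ be the $\omega$-regular set of sequences with even limit superior. It is classical that $\mathsf{Par}_{n+2}\notin\mathsf{Diff}_n$ [1, 29]. We recall the proof in Appendix A.

**Büchi VASS.** A *Büchi VASS* of dimension $d$ is a tuple $\mathcal V=(Q,q_0,T,F)$ with a finite set of states $Q$, an initial state $q_0$, final states $F\subseteq Q$, and a finite set of transitions $T\subseteq Q\times(\Sigma\cup\{\varepsilon\})\times\mathbb Z^d\times Q$. Its size $|\mathcal V|$ refers to binary encoding.

A *path* is a sequence of consecutive transitions. Its *label* is the word it reads. The *effect* $\delta(\rho)$ of a finite path is the sum of its updates. A *cycle* is a non-empty path that returns to its first state. We only consider infinite paths that have an infinite label. Such a path is *accepting* if it visits $F$ infinitely often.

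A *configuration* is a pair in $Q\times\mathbb N^d$. We write $(q,\mathbf m)\le(q',\mathbf m')$ if $q=q'$ and $\mathbf m\le\mathbf m'$. We use the same order when entries may be $\omega$, where $k<\omega=\omega+k$ for all $k\in\mathbb Z$. A *run* is a path together with a starting configuration from which no counter becomes negative. Let $L(c)$ be the set of labels of accepting runs from $c$, and let $L(\mathcal V)=L(q_0,\mathbf 0)$. We use *monotonicity* throughout: a path that is a run from $c$ is also a run from every $c'\ge c$.

The *product* of several VASS has their counters side by side. It synchronizes on letters and interleaves $\varepsilon$-transitions. The *projection* of a path to some of the factors erases the $\varepsilon$-transitions of the others.

**One-counter nets.** A *co-Büchi one-counter net* is a VASS of dimension one without $\varepsilon$-transitions, in which a run is accepting if it eventually stays in $F$. Its language is $F_\sigma$. Indeed, there are countably many finite runs, and the labels of their continuations inside $F$ form closed sets by König's Lemma.

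Let $\mathcal B$ be the Boolean algebra generated by these languages. By McNaughton's Theorem [24], $\mathcal B$ effectively contains all $\omega$-regular languages.

## 3 Problem, Main Results, and Proof Outline

For a class $\Gamma$ of sets, *$\Gamma$-separability* is the following problem: given Büchi VASS $\mathcal V_1$ and $\mathcal V_2$, does some set in $\Gamma$ separate $L(\mathcal V_1)$ from $L(\mathcal V_2)$? Swapping the inputs gives the problem for the complements of the sets in $\Gamma$. Our first result says that $\mathcal B$-separability coincides with disjointness.

**Theorem 3.1.** *Given Büchi VASS with $L(\mathcal V_1)\cap L(\mathcal V_2)=\emptyset$, one can compute a set in $\mathcal B$ that separates $L(\mathcal V_1)$ from $L(\mathcal V_2)$. In particular, there is a separator in $\mathsf{Diff}_n$ for some $n$.*

The counter in the separators cannot be dropped, by the example in [3]. No fixed $n$ suffices, because of the languages $\mathsf{Par}_h$. Our second result allows us to compute the least $n$ for a given pair.

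**Theorem 3.2.** *$\mathsf{Diff}_n$-separability is $\mathsf{EXPSPACE}$-complete when $n$ is part of the input in unary. It is $\mathsf{EXPSPACE}$-hard for every fixed $n$, even for disjoint inputs.*

**Corollary 3.3.** *For every countable ordinal $\xi\ge1$, both $\mathbf\Sigma^0_\xi$-separability and $\mathbf\Pi^0_\xi$-separability are $\mathsf{EXPSPACE}$-complete.*

Theorem 3.1 cannot follow from monotonicity and Dickson's Lemma alone, since both remain available when transitions may also reset counters to zero.

**Proposition 3.4.** *There are two disjoint languages of Büchi VASS with resets that no Boolean combination of $F_\sigma$ sets separates.*

The example is in Appendix A. We now outline the proofs of the theorems. Steps 1 and 2 give Theorem 3.1. Steps 3 and 4 give the upper bound in Theorem 3.2.

**Step 1: Forgetting the initial counter values.** Call an infinite path from $q_0$ *good* if it is accepting and the effects of its prefixes are bounded from below. The labels of the good paths form the language
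$$L^\infty(\mathcal V)=\bigcup_{\mathbf m\in\mathbb N^d}L(q_0,\mathbf m).$$
Disjointness of such languages depends only on the cycles of the product, which makes it accessible to linear algebra.

**Lemma 3.5.** *Given Büchi VASS with $L(\mathcal V_1)\cap L(\mathcal V_2)=\emptyset$, one can compute Büchi VASS $\mathcal W_1,\mathcal W_2$ with $L(\mathcal V_i)\subseteq L^\infty(\mathcal W_i)$ and $L^\infty(\mathcal W_1)\cap L^\infty(\mathcal W_2)=\emptyset$.*

**Step 2: Constructing separators.** Theorem 3.1 now reduces to the following statement. We prove it, together with Lemma 3.5, in Section 4.

**Proposition 3.6.** *Given Büchi VASS with $L^\infty(\mathcal V_1)\cap L^\infty(\mathcal V_2)=\emptyset$, one can compute a set in $\mathcal B$ that separates $L^\infty(\mathcal V_1)$ from $L^\infty(\mathcal V_2)$.*

**Step 3: Taming $\varepsilon$-transitions.** We will extract witnesses with König's Lemma, which requires finite branching. Call a Büchi VASS *tame* if for every configuration $c$ and letter $a$ there is a finite set $\operatorname{succ}(c,a)$ of configurations, each reachable from $c$ by a run with label $a$, such that
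$$a^{-1}L(c)=\bigcup_{c'\in\operatorname{succ}(c,a)}L(c').$$
Every Büchi VASS without $\varepsilon$-transitions is tame. The general case is handled in Appendix B.

**Lemma 3.7.** *For every Büchi VASS $\mathcal V$ there is a tame Büchi VASS $\hat{\mathcal V}$ with the same dimension and language. Its numbers of states and transitions, and its updates, are at most doubly exponential in $|\mathcal V|$. Its states and transitions have encodings of exponential length, which can be recognized in exponential space.*

**Step 4: Witnesses and their size.** In Section 5, we show that two tame Büchi VASS are not $\mathsf{Diff}_n$-separable if and only if they admit a nested lasso of depth $n+1$. In Section 6, we show that a nested lasso can be shortened to doubly exponential length, and hence guessed in exponential space.

## 4 One-Counter Separators

In this section, all infinite paths start in the initial state.

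*Proof of Lemma 3.5.* Let $U$ be the set of pairs $(c_1,c_2)$ of configurations with $L(c_1)\cap L(c_2)\neq\emptyset$. This set is upward closed, is closed under predecessors in $\mathcal V_1\times\mathcal V_2$, and does not contain the initial pair. By Dickson's Lemma, some $B\ge1$ bounds all entries of its minimal elements.

The states of $\mathcal W_i$ are the pairs $(q,\mathbf m)$ of a state of $\mathcal V_i$ and a vector with entries in $[0,B-1]\cup\{\omega\}$. The initial state is $(q_0,\mathbf 0)$, and $(q,\mathbf m)$ is final if $q$ is. For every transition $(q,a,\mathbf v,q')$ of $\mathcal V_i$ with $\mathbf m+\mathbf v\ge\mathbf 0$, there is a transition with the same label and update from $(q,\mathbf m)$ to $(q',\mathbf m')$. Here $\mathbf m'$ is $\mathbf m+\mathbf v$ with all entries $\ge B$ replaced by $\omega$. Every run of $\mathcal V_i$ from $(q_0,\mathbf 0)$ lifts to $\mathcal W_i$, so $L(\mathcal V_i)\subseteq L^\infty(\mathcal W_i)$.

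Call a state of $\mathcal W_1\times\mathcal W_2$ *safe* if no pair in $U$ lies below it. The initial state is safe. Adding the update of a transition preserves safety: if a pair in $U$ lies below the result, then replacing $\omega$ by a large number in the old state gives a pair with a successor in $U$. Raising entries $\ge B$ to $\omega$ also preserves safety, because it puts no new minimal element of $U$ below the state. Hence all reachable states are safe.

Suppose that a word has good paths in both $\mathcal W_1$ and $\mathcal W_2$. After some prefix of the word, no new entry becomes $\omega$. From then on, the finite entries follow the updates exactly and stay non-negative. On the other counters, the effects are bounded from below. Replacing $\omega$ by a large number thus yields two configurations that both accept the rest of the word. This contradicts safety.

To make the construction effective, try $B=1,2,\ldots$ until $L^\infty(\mathcal W_1)\cap L^\infty(\mathcal W_2)=\emptyset$. Each test is an emptiness problem for a Büchi VASS, which is decidable [10]. ∎

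**Types of paths.** Different components of the product will receive different weights. We therefore need to predict in which component a pair of paths ends, using information about each path alone. We use a list of subsets ordered by age, a familiar device from determinization.

Fix a Büchi VASS. For an infinite path $\rho$, let $\rho(m)$ be the state directly after its $m$-th letter, with $\rho(0)=q_0$. For $X\subseteq Q$, let $X\cdot a$ be the set of states reachable from $X$ by some $\varepsilon$-transitions followed by an $a$-transition. We extend this notation to words.

A word $w\in\Sigma^\omega$ determines lists $\Lambda_m=(X_1(m),X_2(m),\ldots)$ of distinct subsets of $Q$. The list $\Lambda_0$ consists of all singletons in a fixed order. On a letter $a$, we replace each entry $X$ by $X\cdot a$, append all singletons, and delete every entry that equals an earlier one. These lists are computed by a deterministic finite automaton.

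A step is *$k$-stable* if the old list has at least $k$ entries and none of the first $k$ is deleted. Let $k(w)$ be the largest $k$ such that almost all steps on $w$ are $k$-stable. For a path $\rho$ with label $w$, the set
$$\{j\le k(w)\mid \rho(m)\in X_j(m)\}$$
eventually can only grow with $m$, so it stabilizes at some set $J$. The *type* of $\rho$ is $(k(w),J)$. There are finitely many types, and the paths of each type form an $\omega$-regular subset of $T^\omega$.

**Lemma 4.1.** *Let $\rho$ and $\rho'$ have the same label $w$ and the same type. Then for every $t$ and almost all $m$, we have $\rho'(m)\in\{\rho(t)\}\cdot w[t,m)$.*

*Proof.* For every $m\ge t$, the set $\{\rho(t)\}\cdot w[t,m)$ occurs in $\Lambda_m$. Its position never increases, so it is eventually a constant $j$. A step that is not $j$-stable would decrease the position, hence $j\le k(w)$. The set always contains $\rho(m)$, so $j\in J$. Since $\rho'$ has the same type, the set contains $\rho'(m)$ for almost all $m$. ∎

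For paths $\rho_1$ of $\mathcal V_1$ and $\rho_2$ of $\mathcal V_2$ with the same label, let $\rho_1\otimes\rho_2$ be the corresponding path of $\mathcal V_1\times\mathcal V_2$ in which, between two letters, the $\varepsilon$-transitions of $\rho_1$ come first. It eventually stays in one strongly connected component, and we say that it *ends* there. Lemma 4.1 has the following consequence.

> (∗) The component in which $\rho_1\otimes\rho_2$ ends depends only on the common label and on the types of $\rho_1$ and $\rho_2$.

Indeed, let $\rho_1',\rho_2'$ be another pair with this label and these types. Every state $(\rho_1(t),\rho_2(t))$ can reach almost all states $(\rho'_1(m),\rho'_2(m))$, and vice versa.

**Weights for a component.** A reachable strongly connected component $C$ of $\mathcal V_1\times\mathcal V_2$ is *critical* if it contains a transition that reads a letter, a state that is final for $\mathcal V_1$, and a state that is final for $\mathcal V_2$. Every pair of accepting paths with the same label ends in a critical component. Let $\operatorname{span}(C)$ be the rational vector space spanned by the effects of the cycles in $C$. The *rank* of $(\mathcal V_1,\mathcal V_2)$ is the largest dimension of $\operatorname{span}(C)$ for a critical $C$, or $-1$ if there is no critical component.

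**Lemma 4.2.** *Let $L^\infty(\mathcal V_1)\cap L^\infty(\mathcal V_2)=\emptyset$ and let $C$ be critical. One can compute a vector $\mathbf z$ of natural numbers such that $\langle\mathbf z,\delta(\gamma)\rangle\le0$ for all cycles $\gamma$ in $C$, with strict inequality for at least one.*

*Proof.* Let $\gamma_1,\ldots,\gamma_r$ be the simple cycles of $C$. Up to scaling, we need a rational solution $\mathbf z\ge\mathbf 0$ of
$$\langle\mathbf z,\delta(\gamma_j)\rangle\le0\quad(j\in[1,r]),\qquad \sum_j\langle\mathbf z,\delta(\gamma_j)\rangle\le-1.$$
Farkas' Lemma [26, Corollary 7.1f] states that if $A\mathbf z\le\mathbf b$ has no solution $\mathbf z\ge\mathbf 0$, then some $\mathbf y\ge\mathbf 0$ satisfies $\mathbf y^\top A\ge\mathbf 0$ and $\mathbf y^\top\mathbf b<0$. If our system had no solution, we would thus obtain natural numbers $y_0\ge1$ and $y_1,\ldots,y_r$ with $\sum_j(y_0+y_j)\,\delta(\gamma_j)\ge\mathbf 0$.

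All coefficients are positive, so by Euler's theorem this sum is the effect of a cycle through all transitions of $C$. Reaching this cycle and repeating it forever gives good paths of $\mathcal V_1$ and $\mathcal V_2$ with the same label, a contradiction. ∎

Split $\mathbf z=(\mathbf z_1,\mathbf z_2)$ according to the counters of $\mathcal V_1$ and $\mathcal V_2$. For an infinite path $\rho$ of $\mathcal V_i$, let $\operatorname{wt}(\rho)$ be the integer sequence whose $m$-th term is the scalar product of $\mathbf z_i$ with the effect of $\rho$ up to its $m$-th letter.

Give a transition $e$ of $C$ the weight $\langle\mathbf z,\delta(e)\rangle$. No cycle has positive weight, so we can define $\phi(p)$ as the maximal weight of a path in $C$ from a fixed state to $p$. A transition $e$ from $p$ to $p'$ then has *slack* $\phi(p')-\phi(p)-\langle\mathbf z,\delta(e)\rangle\in\mathbb N$. It is *tight* if its slack is zero. The weight of a path in $C$ differs from minus its total slack by a bounded amount. This shows:

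> (∗∗) If $\rho_1\otimes\rho_2$ ends in $C$, then $\operatorname{wt}(\rho_1)+\operatorname{wt}(\rho_2)$ is bounded from above. It is bounded from below if and only if $\rho_1\otimes\rho_2$ eventually uses only tight transitions.

**The induction.** We prove Proposition 3.6 by induction on the rank. All constructions will be effective.

Fix types $\theta_1,\theta_2$, and let $L_i$ be the set of labels of good paths of $\mathcal V_i$ of type $\theta_i$. It suffices to separate $L_1$ from $L_2$. The separator for the full languages is then the union over $\theta_1$ of the intersections over $\theta_2$ of the sets obtained.

Let $N_i\supseteq L_i$ be the set of labels of *accepting* paths of type $\theta_i$. For a critical component $C$, let $R_C$ consist of the words that have accepting paths $\rho_1,\rho_2$ of types $\theta_1,\theta_2$ such that $\rho_1\otimes\rho_2$ ends in $C$. These languages are $\omega$-regular, and $N_1\cap N_2=\bigcup_CR_C$. We will construct sets $S_C\in\mathcal B$ that separate $L_1\cap R_C$ from $L_2\cap R_C$. Then
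$$(N_1\setminus N_2)\cup\bigcup_C(R_C\cap S_C)$$
separates $L_1$ from $L_2$. If the rank is $-1$, there is no $C$ and we are done. Otherwise, fix $C$ and its weights. By (∗), on a word in $R_C$, *every* pair of paths of types $\theta_1,\theta_2$ ends in $C$, whether accepting or not.

*Two one-counter tests.* Write $\theta_i=(k_i,J_i)$. Let $E_i$ be the set of labels of the paths $\tau$ of $\mathcal V_i$ such that

- no factor of $\tau$ is a cycle with label $\varepsilon$,
- $\{j\le k_i\mid\tau(m)\in X_j(m)\}=J_i$ for almost all $m$, where the lists are those of $\mathcal V_i$, and
- $\operatorname{wt}(\tau)$ is bounded from below.

For labels in $R_C$, the second condition says exactly that $\tau$ has type $\theta_i$.

A co-Büchi one-counter net accepts $E_i$ as follows. It maintains the list, and for each letter it guesses the next piece of $\tau$, which has bounded length. At some point it moves to its final states. From then on, it checks the second condition at every step and adds the weights to its counter. This is correct because an integer sequence is bounded from below if and only if there are arbitrarily late terms below which it never drops again.

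**Claim 1.** $L_i\cap R_C\subseteq E_i$.

Let $\rho$ be a good path of type $\theta_i$ with label in $R_C$. Since $\mathbf z_i\ge\mathbf 0$, the sequence $\operatorname{wt}(\rho)$ is bounded from below. Delete $\varepsilon$-cycles from $\rho$ until none is left. This does not change the states $\rho(m)$. The label has a path of type $\theta_{3-i}$ in the other VASS, and together with $\rho$ it ends in $C$. So almost all deleted cycles give rise to cycles in $C$ and have weight at most zero. The weights thus remain bounded from below, which proves the claim.

*A pair of smaller rank.* Let $\Omega_1$ be the set of accepting paths $\rho_1$ of type $\theta_1$, with label in $R_C$, that have a *partner*. By this we mean a path $\tau_2$ of $\mathcal V_2$ of type $\theta_2$ with the same label such that $\rho_1\otimes\tau_2$ eventually uses only tight transitions of $C$. Define $\Omega_2$ symmetrically.

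Each $\Omega_i$ is $\omega$-regular, being the projection of an $\omega$-regular set of paths of the product. Let $\mathcal V_i'$ run $\mathcal V_i$ and feed its transitions to a Büchi automaton for $\Omega_i$, which determines the final states. Then $L^\infty(\mathcal V_i')$ is the set of labels of good paths in $\Omega_i$. In particular, $L^\infty(\mathcal V_1')$ and $L^\infty(\mathcal V_2')$ are disjoint.

**Claim 2.** $L_i\cap R_C\cap E_{3-i}\subseteq L^\infty(\mathcal V_i')$.

Say $i=1$. For a word on the left, take a good path $\rho_1$ of type $\theta_1$ and a path $\tau_2$ witnessing membership in $E_2$. Then $\tau_2$ has type $\theta_2$, so $\rho_1\otimes\tau_2$ ends in $C$. Both $\operatorname{wt}(\rho_1)$ and $\operatorname{wt}(\tau_2)$ are bounded from below. By (∗∗), $\tau_2$ is a partner of $\rho_1$, which proves the claim.

**Claim 3.** *The rank of $(\mathcal V_1',\mathcal V_2')$ is less than $\dim\operatorname{span}(C)$.*

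Let $C'$ be a critical component of $\mathcal V_1'\times\mathcal V_2'$, and let $\beta$ be a cycle through all its transitions. Reaching $\beta$ and repeating it forever yields paths $\rho_1\in\Omega_1$ and $\rho_2\in\Omega_2$ with a common label in $R_C$. Let $\tau_2$ be a partner of $\rho_1$, and $\tau_1$ a partner of $\rho_2$. All four combinations of these paths end in $C$. We now exchange partners:
$$\operatorname{wt}(\rho_1)+\operatorname{wt}(\rho_2)=\big(\operatorname{wt}(\rho_1)+\operatorname{wt}(\tau_2)\big)+\big(\operatorname{wt}(\tau_1)+\operatorname{wt}(\rho_2)\big)-\big(\operatorname{wt}(\tau_1)+\operatorname{wt}(\tau_2)\big).$$
By (∗∗), the first two brackets are bounded and the third is bounded from above. So the left-hand side is bounded from below. It is also bounded from above, again by (∗∗). Hence $\langle\mathbf z,\delta(\beta)\rangle=0$. Moreover, $\beta$ induces a cycle in $C$, so $\delta(\beta)\in\operatorname{span}(C)\cap\mathbf z^\perp$.

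Any cycle of $C'$ can be inserted into $\beta$, and the same argument applies to the result. Taking differences gives $\operatorname{span}(C')\subseteq\operatorname{span}(C)\cap\mathbf z^\perp$. By Lemma 4.2, this is a proper subspace of $\operatorname{span}(C)$, which proves the claim.

By induction, some $S'\in\mathcal B$ separates $L^\infty(\mathcal V_1')$ from $L^\infty(\mathcal V_2')$. We put
$$S_C=E_1\cap\big((\Sigma^\omega\setminus E_2)\cup S'\big).$$
By Claims 1 and 2, a word in $L_1\cap R_C$ lies in $E_1$, and if it lies in $E_2$, then it lies in $S'$. A word in $L_2\cap R_C$ lies in $E_2$, and if it lies in $E_1$, then it lies outside $S'$. So $S_C$ is as required. This proves Proposition 3.6 and Theorem 3.1. ∎

## 5 Nested Lassos

We first restate $\mathsf{Diff}_n$-separability in terms of covers by closed sets. The restatement treats the $n+1$ levels as independent languages. This makes it compatible with unions, and hence with nondeterministic choice.

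**Thin and thick sets.** Let $\mathbf M=(M_1,\ldots,M_h)$ be a sequence of subsets of $\Sigma^\omega$, and let $K$ be closed. For $h=0$, we call $K$ *thin for $\mathbf M$* if $K=\emptyset$. For $h\ge1$, we call $K$ thin for $\mathbf M$ if $K\cap M_h$ is covered by countably many closed sets that are thin for $(M_1,\ldots,M_{h-1})$. A closed set that is not thin is *thick*.

**Lemma 5.1.** *The following hold, where $h\ge1$ in (b) and (c).*

- **(a)** *If $K$ is thin for $\mathbf M$, $K'\subseteq K$ is closed, and $M_j'\cap K'\subseteq M_j$ for all $j$, then $K'$ is thin for $\mathbf M'$.*
- **(b)** *If $K\cap M_h$ is covered by countably many closed sets that are thin for $\mathbf M$, then $K$ is thin for $\mathbf M$.*
- **(c)** *Let $M_j$ be the union of a finite, possibly empty family, or of a countable family if $j=h$. If $K$ is thin whenever $M_j$ is replaced by a member of the family, then $K$ is thin for $\mathbf M$.*
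- **(d)** *$K\cap u\Sigma^\omega$ is thin for $\mathbf M$ if and only if $u^{-1}K$ is thin for $(u^{-1}M_1,\ldots,u^{-1}M_h)$.*

*Proof.* Part (a) follows by induction on $h$, intersecting the covering sets with $K'$. Part (b), and part (c) for $j=h$, follow by collecting countably many countable covers.

For (c) with $j<h$, use induction on $h$. Each member of the family comes with a cover of $K\cap M_h$. Choose one set from each cover, in all possible ways, and intersect the chosen sets with $K$. These countably many closed sets cover $K\cap M_h$. They are thin for $(M_1,\ldots,M_{h-1})$ by (a) and the induction hypothesis.

Part (d) also follows by induction: by (a), the covering sets can be taken inside $u\Sigma^\omega$, and $w\mapsto uw$ is a homeomorphism onto $u\Sigma^\omega$. ∎

**Lemma 5.2.** *Let $\mathbf M=(\ldots,L_1,L_2,L_1)$ be the alternating sequence of length $n+1$ that ends in $L_1$. A closed set $K$ is thin for $\mathbf M$ if and only if some set in $\mathsf{Diff}_n$ separates $L_1\cap K$ from $L_2\cap K$.*

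*Proof.* For $n=0$, both sides say $L_1\cap K=\emptyset$. Let $n\ge1$.

Suppose that $A\setminus S$ is a separator, where $A=\bigcup_rK_r$ with closed $K_r$, and $S\in\mathsf{Diff}_{n-1}$. The sets $K\cap K_r$ cover $L_1\cap K$, and on each of them $S$ separates $L_2$ from $L_1$. By induction, they are thin for $(M_1,\ldots,M_n)$.

Conversely, let closed sets $K_1,K_2,\ldots$, all thin for $(M_1,\ldots,M_n)$, cover $L_1\cap K$. By induction, some $S_r\in\mathsf{Diff}_{n-1}$ separates $L_2\cap K_r$ from $L_1\cap K_r$. The sets $P_r=K_r\setminus(K_1\cup\cdots\cup K_{r-1})$ are $F_\sigma$ and pairwise disjoint. For such sets we have
$$\bigcup_rP_r\cap(A_r\setminus A'_r)=\Big(\bigcup_rP_r\cap A_r\Big)\setminus\Big(\bigcup_rP_r\cap A_r'\Big).$$
Induction on the level therefore shows that $S=\bigcup_rP_r\cap S_r$ belongs to $\mathsf{Diff}_{n-1}$. Now $(\bigcup_rK_r)\setminus S$ is the desired separator. ∎

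**The witnesses.** Let $\mathcal A_1,\ldots,\mathcal A_h$ be Büchi VASS. The recursive definition involves a further VASS $\mathcal W$, called the *context*, whose final states play no role. The *trivial context* has one state, no counters, and a loop for each letter.

**Definition 5.3.** Let $\mathcal P=\mathcal W\times\mathcal A_1\times\cdots\times\mathcal A_h$. A *$0$-lasso* is an empty run. For $h\ge1$, a *nested lasso of depth $h$*, or *$h$-lasso*, in context $\mathcal W$ is a run $\alpha\beta$ of $\mathcal P$ with two properties.

1. The path $\beta$ is a cycle with $\delta(\beta)\ge\mathbf 0$ that reads a letter and visits a final state of $\mathcal A_h$.
2. Let $s=(s_0,s_1,\ldots,s_h)$ be the configuration in which $\beta$ starts. There is an $(h-1)$-lasso for $\mathcal A_1,\ldots,\mathcal A_{h-1}$ in context $\mathcal P$ that starts in $(s,s_1,\ldots,s_{h-1})$ and whose projection to $\mathcal P$ is a prefix of $\beta$.

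Thus, when $\beta$ starts, fresh copies of $\mathcal A_1,\ldots,\mathcal A_{h-1}$ branch off from the current ones. They perform an inner lasso and are then discarded.

For example, let $\mathcal A_2$ accept the words over $\{a,b\}$ with infinitely many $b$, using a state that stores the last letter. Let $\mathcal A_1$ accept the complement by waiting in its initial state until it guesses that only $a$ will follow. There is a $2$-lasso whose outer cycle reads $aab$. The outer copy of $\mathcal A_1$ keeps waiting. The fresh copy makes its guess on the first $a$, loops on the second, and is discarded before the $b$.

**Theorem 5.4.** *Let $h\ge1$ and let $\mathcal A_1,\ldots,\mathcal A_h$ be tame. Then $\Sigma^\omega$ is thick for $(L(\mathcal A_1),\ldots,L(\mathcal A_h))$ if and only if there is an $h$-lasso in the trivial context that starts in the initial configurations.*

**From lassos to thick sets.** The "if" direction follows from the next lemma and Lemma 5.1(a).

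**Lemma 5.5.** *Let $\alpha\beta$ be an $h$-lasso from $(c_0,c_1,\ldots,c_h)$ in some context, where $h\ge1$. Let $u$ and $v$ be the labels of $\alpha$ and $\beta$. There is a set $Y\subseteq\Sigma^+$ containing $v$ such that*

- **(i)** *every word in $Y$ labels a cycle with Property 1 that can be executed from the configuration in which $\beta$ starts, and*
- **(ii)** *the closure of $uvY^\omega$ is thick for $(L(c_1),\ldots,L(c_h))$.*

*Proof.* Note that (i) implies $uvY^\omega\subseteq L(c_h)$. For $h=1$, we can therefore take $Y=\{v\}$.

Let $h>1$, and let $\beta$ start in $(s_0,\ldots,s_h)$. Let $u',v',Y'$ be the data for the inner lasso, and write $v=u'v'z$. We put $Y=u'v'Y'^*z$. The cycles for $Y'$ have non-negative effect and can be executed at the end of the inner lasso. Inserting their projections into $\beta$ at that point proves (i).

Let $y\in uvY^*$. By (i), reading $y$ can lead from $c_j$ to a configuration above $s_j$, so $L(s_j)\subseteq y^{-1}L(c_j)$. The induction hypothesis and Lemma 5.1(a),(d) show that the closure of $yu'v'Y'^\omega$ is thick for $(L(c_1),\ldots,L(c_{h-1}))$.

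Now suppose that (ii) fails. Then $uvY^\omega$ is covered by closed sets $K_1,K_2,\ldots$ that are thin for $(L(c_1),\ldots,L(c_{h-1}))$. Put $y_0=uv$, and suppose that $y_{r-1}\in uvY^*$ has been chosen. By the previous paragraph, $y_{r-1}u'v'Y'^\omega\not\subseteq K_r$. Since $K_r$ is closed, some word in $y_{r-1}u'v'Y'^*$ has no extension in $K_r$. Appending $z$ to it gives a word $y_r\in y_{r-1}Y$. The limit of the $y_r$ lies in $uvY^\omega$ but in no $K_r$, a contradiction. ∎

**From thick sets to lassos.** For the induction, we need control over where an inner lasso ends. A *guide* for $\mathcal W$ is a finitely branching tree in which each node $x$ carries a configuration $c(x)$ of $\mathcal W$, and each edge from $x$ to $x'$ carries a run from $c(x)$ to $c(x')$ that reads exactly one letter. Let $K(x)$ be the set of labels of infinite branches from $x$. It is closed by König's Lemma.

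The "only if" direction of Theorem 5.4 is the following lemma for the trivial context and the guide $\Sigma^*$.

**Lemma 5.6.** *Let $\mathcal A_1,\ldots,\mathcal A_h$ be tame and let $x$ be a node of a guide for $\mathcal W$. If $K(x)$ is thick for $(L(c_1),\ldots,L(c_h))$, then there is an $h$-lasso from $(c(x),c_1,\ldots,c_h)$ whose projection to $\mathcal W$ is the run carried by the guide from $x$ to some node.*

*Proof.* We use induction on $h$. The case $h=0$ is trivial, so let $h\ge1$.

Call a tuple $t=(x,c_1,\ldots,c_h)$ *thick* if $K(x)$ is thick for $\mathbf L=(L(c_1),\ldots,L(c_h))$. The tuple carries the configuration $(c(x),c_1,\ldots,c_h)$ of $\mathcal P$. Its *$a$-children* are the tuples $(x',c_1',\ldots,c_h')$ where an edge with label $a$ leads from $x$ to $x'$ and $c_j'\in\operatorname{succ}(c_j,a)$. Unfolding this relation from $t$ yields a guide for $\mathcal P$.

For each word $u$, the sets $u^{-1}K(x)$ and $u^{-1}L(c_j)$ are finite unions of sets $K(x')$ and $L(c_j')$. The combinations of their members correspond to the descendants of $t$ along $u$. Lemma 5.1 therefore gives:

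> (†) $K(x)\cap u\Sigma^\omega$ is thick for $\mathbf L$ if and only if $t$ has a thick descendant along $u$.

In particular, ancestors of thick tuples are thick. We show that from every thick tuple $t$, we can move to a thick tuple in each of two ways. Both moves are runs of $\mathcal P$ that follow the given guide in $\mathcal W$.

*Move I: performing an inner lasso.* The thick descendants of $t$ form a guide for $\mathcal P$. Let $K'$ be the set of labels of its infinite branches from $t$. By König's Lemma, every word outside $K'$ has a prefix $u$ along which $t$ has no thick descendant. By (†), $K(x)\setminus K'$ is thus covered by countably many closed sets that are thin for $\mathbf L$.

If $K'$ were thin for $(L(c_1),\ldots,L(c_{h-1}))$, it would be thin for $\mathbf L$, since it covers itself. Then $K(x)$ would be thin for $\mathbf L$ by Lemma 5.1(b). So $K'$ is thick for the shorter sequence. By the induction hypothesis, there is an $(h-1)$-lasso in context $\mathcal P$, with fresh copies started in $c_1,\ldots,c_{h-1}$, whose projection leads from $t$ to a node of the new guide. This node is a thick tuple.

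*Move II: visiting a final state.* The language $L(c_h)$ is the countable union of the sets $uL(c')$, where $u\in\Sigma^+$ leads from $c_h$ to a configuration $c'$ with a final state. By Lemma 5.1(c), $K(x)$ is thick for $(L(c_1),\ldots,L(c_{h-1}),uL(c'))$ for one such pair. By Lemma 5.1(b), so is $K(x)\cap u\Sigma^\omega$. We take quotients by $u$ and split the finite unions as in (†). This yields a thick tuple $(x',c_1',\ldots,c_{h-1}',c')$ that is reached from $t$ by reading $u$.

Starting from the given tuple $t_0$, let $t_{r+1}$ result from $t_r$ by Move I followed by Move II. By Dickson's Lemma, there are $r<r'$ such that the configuration of $t_r$ lies below that of $t_{r'}$. Let $\alpha$ be the run from $t_0$ to $t_r$, and $\beta$ the run from $t_r$ to $t_{r'}$. Then $\beta$ has Property 1 because it contains Move II, and Property 2 because it begins with Move I. ∎

## 6 Deciding Borel Separability

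It is convenient to unfold Definition 5.3. Let $\mathcal P_{h+1}$ be the trivial context, and let
$$\mathcal P_i=\mathcal P_{i+1}\times\mathcal A_1\times\cdots\times\mathcal A_i\qquad(i=h,\ldots,1).$$
We call the new factors of $\mathcal P_i$, and their counters, *block $i$*. An $h$-lasso then consists of runs $\alpha_i\beta_i$ of $\mathcal P_i$ for $i\in[1,h]$, where $\beta_i$ has Property 1 with respect to the copy of $\mathcal A_i$ in block $i$. For $i<h$, the run $\alpha_i$ starts where $\beta_{i+1}$ starts, with block $i$ copied from block $i+1$, and $\alpha_i\beta_i$ projects to a prefix of $\beta_{i+1}$.

**Proposition 6.1.** *Let $\mathcal A_1,\ldots,\mathcal A_h$ have dimension at most $d$. Let $s\ge2$ bound their numbers of states and transitions and the absolute values of their updates. If there is an $h$-lasso in the trivial context from some configuration, then there is one from the same configuration in which every $\alpha_i\beta_i$ has length at most $s^{2^{\mathrm{poly}(d,h)}}$.*

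**Two shortening lemmas.** The first lemma is a variant of Rackoff's argument [25], see also [19]. It makes counters large simultaneously.

**Lemma 6.2.** *Consider a VASS with $k$ counters, at most $N$ states, and updates of absolute value at most $N$. For $H\ge1$, let $R_k=(4N^2H)^{2^kk!}$. Suppose that on some run from $c$ to a state $q$, every counter attains a value $\ge R_k$. Then some run from $c$ to $q$ of length at most $R_k$ ends with all counters $\ge H$.*

*Proof.* For $k=0$, take a simple path. For $k\ge1$, let $B=H+NR_{k-1}\le R_k$, and consider the first configuration in which some counter is at least $B$. By removing repeated configurations, we reach it in at most $NB^k$ steps.

From there, ignore that counter. Every other counter attains a value $\ge R_k\ge R_{k-1}$ in this configuration or later. By induction, at most $R_{k-1}$ further steps lead to $q$ with all these counters at least $H$. The ignored counter stays at least $H$ as well. The total length is at most
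$$NB^k+R_{k-1}\le(4N^2HR_{k-1})^k\le R_{k-1}^{2k}=R_k.\qquad∎$$

The second lemma completes a path to a short cycle with non-negative effect.

**Lemma 6.3.** *Consider a VASS with at most $D$ counters, at most $N$ transitions, and updates of absolute value at most $N$. Let $\beta$ be a cycle with $\delta(\beta)\ge\mathbf 0$, and let $\pi$ be its set of transitions. Every path $\sigma$ over $\pi$ from the first state of $\beta$ is a prefix of a cycle $\beta'$ that uses exactly the transitions in $\pi$ and satisfies $\delta(\beta')\ge\mathbf 0$ and $|\beta'|\le(|\sigma|+1)Z$, where $Z=(D+1)!\,N^{2D+2}$.*

*Proof.* Decompose $\beta$ into simple cycles $\gamma_j$. Their lengths are at most $N$ and their effects are bounded by $N^2$. For $e\in\pi$, let $\gamma$ be one of them that contains $e$. The decomposition shows that $\delta(\gamma)+\sum_j\lambda_j\delta(\gamma_j)\ge\mathbf 0$ has a non-negative rational solution. A basic solution has at most $D$ non-zero entries. By Cramer's rule, we obtain a combination of at most $D+1$ simple cycles that includes $\gamma$, has non-negative effect, and has natural coefficients at most $D!\,N^{2D}$.

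Summing over all $e\in\pi$ gives a multiset $\mu$ of at most $Z$ transitions. It has support $\pi$ and non-negative effect, and it enters each state as often as it leaves it. If we remove the transitions of $\sigma$ from $(|\sigma|+1)\mu$, the support is still $\pi$. By Euler's theorem, the remainder forms a path from the end of $\sigma$ to its beginning. ∎

**Shortening a nested lasso.** We divide the counters of all blocks at once into small and very large ones, and then rebuild the lasso from the inside out.

*Proof of Proposition 6.1.* Let $D=\max\{2,dh^2\}$, which bounds the total number of counters. Choose $b_0=s^{O(h^2)}$ with $b_0\ge s$ that bounds the numbers of states and transitions of $\mathcal P_1,\ldots,\mathcal P_h$. For $b\ge b_0$, put $N=b^{2D+1}$, let $Z$ be as in Lemma 6.3, and define
$$\ell_0=b,\qquad H_i=N(\ell_{i-1}+1)Z,\qquad \ell_i=2\,(4N^2H_i)^{2^DD!}\qquad(i\in[1,h]).$$
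Since $N,Z\le b^{O(D^2)}$, we have $\ell_i\le\ell_{i-1}^{2^{O(D\log D)}}$. So there is an exponent $E=2^{O(hD\log D)}$, independent of $b$, with $\ell_h\le b^E$. Define $b_{r+1}=b_r^E$ for $r\in[0,D]$. We construct a lasso whose runs have length at most $b_{D+1}=s^{2^{\mathrm{poly}(d,h)}}$.

*Step I: Finding a gap.* The *peak* of a counter in block $i$ is its largest value on $\alpha_i\beta_i$. This includes its values on the inner runs, because these project into $\beta_i$.

For $i=1,\ldots,h$ in this order, replace $\beta_i$ by a high power of itself, and insert the projections of the additional rounds into the outer cycles. By monotonicity, the result is again an $h$-lasso. We may thus assume that every counter on which some $\beta_i$ has positive effect has a peak above $b_{D+1}$.

One of the $D+1$ intervals $(b_r,b_{r+1}]$ contains no peak. Fix $b=b_r$ for this interval. Call a counter *low* if its peak is at most $b$, and *high* otherwise. High counters have peaks above $b^E\ge\ell_h$.

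Let $\mathcal G_i$ be $\mathcal P_i$ with the values of its low counters, restricted to $[0,b]$, also recorded in the state. It has at most $b_0(b+1)^D\le N$ states and at most as many transitions. We regard $\alpha_i\beta_i$ as a path of $\mathcal G_i$. There, $\beta_i$ is still a cycle, because its effect on low counters is zero.

*Step II: Building short paths.* For $i=1,\ldots,h$, we construct a path $\alpha_i'\beta_i'$ in $\mathcal G_i$ of length at most $\ell_i$ that uses only transitions of $\alpha_i\beta_i$. The paths $\alpha_i'$ and $\beta'_i$ will have the same endpoints as $\alpha_i$ and $\beta_i$.

Let $\sigma$ be the projection of $\alpha'_{i-1}\beta'_{i-1}$ to $\mathcal G_i$, or the empty path if $i=1$. It starts where $\beta_i$ starts and uses only transitions of $\beta_i$. Lemma 6.3 extends $\sigma$ to a cycle $\beta_i'$ of length at most $H_i/N$. This cycle has non-negative effect and the same set of transitions as $\beta_i$, so it has Property 1.

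Next, restrict $\mathcal G_i$ to the transitions of $\alpha_i\beta_i$, and keep only the high counters of block $i$. Lemma 6.2 applies to the run $\alpha_i\beta_i$ with $H=H_i$. It yields a path $\alpha_i'$ of length at most $\ell_i/2$ that ends where $\beta_i$ starts. From their original starting values, the high counters of block $i$ stay non-negative along $\alpha_i'$ and end with values at least $H_i$.

*Step III: Executing the paths.* Start $\alpha_h'$ in the given configuration. For $i<h$, start $\alpha_i'$ in the configuration obtained by copying at the beginning of $\beta'_{i+1}$. We prove the following for $i=h,\ldots,1$:

> The path $\alpha_i'\beta_i'$ is a run. When $\beta_i'$ starts, each low counter of block $i$ has at least the value it had when $\beta_i$ started, and each high counter of block $i$ has value at least $H_i$.

The counters of the outer blocks stay non-negative, because $\alpha_i'\beta_i'$ projects to a prefix of $\beta'_{i+1}$. Consider a counter of block $i$. It starts with at least its original starting value, or else it was copied from a high counter and starts with at least $H_{i+1}$.

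If the counter is low, it starts with at least its original value in both cases, since $H_{i+1}\ge b$. It then never falls below the value recorded in the state of $\mathcal G_i$, as required.

If the counter is high, it stays non-negative along $\alpha_i'$ and ends with at least $H_i$. In the first case, this holds by the choice of $\alpha_i'$. In the second case, it holds because $H_{i+1}\ge2N\ell_i\ge N\ell_i+H_i$. Finally, the counter stays non-negative along $\beta_i'$, since $|\beta_i'|\le H_i/N$.

The runs $\alpha_i'\beta_i'$ thus form an $h$-lasso, and their lengths are at most $\ell_h\le b_{D+1}$. ∎

**The decision procedure.**

*Proof of Theorem 3.2.* Let $h=n+1$, and let $(\mathcal A_1,\ldots,\mathcal A_h)=(\ldots,\hat{\mathcal V}_1,\hat{\mathcal V}_2,\hat{\mathcal V}_1)$ alternate between the tame Büchi VASS from Lemma 3.7. By Lemma 5.2 and Theorem 5.4, the input is not $\mathsf{Diff}_n$-separable if and only if there is an $h$-lasso from the initial configurations. In Proposition 6.1, $s$ is doubly exponential, while $d$ and $h$ are polynomial. The length bound is therefore doubly exponential.

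We guess the lasso one transition at a time: first $\alpha_h,\ldots,\alpha_1$, then $\beta_1$, and then the remaining parts of $\beta_2,\ldots,\beta_h$. We store the current configuration, the starting configurations of the $h$ cycles, and flags for the letters and final states required by Property 1. All numbers have exponentially many bits, and transitions can be checked in exponential space. By Savitch's Theorem, the problem is in $\mathsf{EXPSPACE}$.

For the lower bound, let $U\subseteq\Delta^*$ be the finite-word language of a VASS that accepts by final state. Deciding $U=\emptyset$ is $\mathsf{EXPSPACE}$-hard [21]. Let $P=\mathsf{Par}_{n+2}$, let $P^c$ be its complement in $[1,n+2]^\omega$, and let $\#$ be a fresh letter. The Büchi VASS languages $U\#P$ and $\Delta^*\#P^c$ are disjoint. If $U=\emptyset$, the empty set separates them. If $u\in U$, the preimage of any separator under the continuous map $w\mapsto u\#w$ on $[1,n+2]^\omega$ equals $P$. So no separator lies in $\mathsf{Diff}_n$. ∎

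**The remaining Borel classes.**

*Proof of Corollary 3.3.* Hardness follows by taking $L(\mathcal V_2)=\Sigma^\omega$, in which case separability means $L(\mathcal V_1)=\emptyset$. For the upper bounds, note that in any Büchi VASS, $L(c)\ne\emptyset$ if and only if there is a $1$-lasso from $c$, by Dickson's Lemma. We then call $c$ *live*.

For $\xi\ge3$, separability is disjointness by Theorem 3.1, so we search for a $1$-lasso in a Büchi VASS for the intersection. The case $\xi=2$ is Theorem 3.2 with $n=1$. For $\xi=1$, it suffices by symmetry to test whether the closure of $L(\mathcal V_1)$ meets $L(\mathcal V_2)$.

The bound in Proposition 6.1 does not depend on the starting configuration. Hence every live configuration of $\hat{\mathcal V}_1$ lies above a live configuration $(q,\mathbf g)$ whose entries obey a doubly exponential bound. These can be recognized in exponential space. For each of them, add to $\hat{\mathcal V}_1$ an $\varepsilon$-detour from $q$ to itself through a new state, which subtracts $\mathbf g$ and adds it back. Make the new states the only final ones.

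The resulting Büchi VASS accepts the labels of the runs of $\hat{\mathcal V}_1$ that visit live configurations infinitely often. All of these words belong to the closure of $L(\mathcal V_1)$. Conversely, for a word in the closure, iterating $\operatorname{succ}$ yields a finitely branching tree with live nodes at every depth. Ancestors of live nodes are live, so König's Lemma provides such a run.

We thus have a Büchi VASS for the closure, of the same dimension as $\mathcal V_1$ and of doubly exponential size. As before, we can search for a $1$-lasso in its intersection with $\mathcal V_2$ in exponential space. ∎

**Further questions.** We have not determined how large the separators of Theorem 3.1 must be. Moreover, Theorem 3.2 concerns arbitrary sets in $\mathsf{Diff}_n$. It does not decide whether there is a separator that is both in $\mathsf{Diff}_n$ and $\omega$-regular. A solution to that problem would have to combine nested lassos with the witnesses against $\omega$-regular separability from [2, 3].

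## A Proof Details for the Examples

**Parity languages.** We show $\mathsf{Par}_{n+2}\notin\mathsf{Diff}_n$. Choose consecutive numbers $p_1<\cdots<p_{n+1}$ in $[1,n+2]$ with $p_{n+1}$ even. Let $\mathbf M$ be the sequence from Lemma 5.2 for $\mathsf{Par}_{n+2}$ and its complement. Then $M_j$ contains all words with limit superior $p_j$.

We claim that $u\,[p_1,p_j]^\omega$ is thick for $(M_1,\ldots,M_j)$, for all $u$ and $j$. This is clear for $j=1$. For $j>1$, the set $M_j$ is comeager in $u\,[p_1,p_j]^\omega$. By Baire's Theorem, any countable closed cover of their intersection has a member that contains some $uv\,[p_1,p_j]^\omega$. By induction, this member is thick for $(M_1,\ldots,M_{j-1})$. The claim follows, and Lemma 5.2 applies.

*Proof of Proposition 3.4.* Let $L_{\mathrm{even}}$ consist of the words $a^{k_1}ba^{k_2}b\cdots$ for which $\limsup_jk_j$ is finite and even. Define $L_{\mathrm{odd}}$ likewise. Under the continuous map $k_1k_2\cdots\mapsto a^{k_1}ba^{k_2}b\cdots$ on $[1,h]^\omega$, any separator has preimage $\mathsf{Par}_h$. Since $h$ is arbitrary, no separator lies in any $\mathsf{Diff}_n$.

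We accept $L_{\mathrm{even}}$ with two counters $x$ and $y$, using a budget that can only shrink, as in [23]. First, an $\varepsilon$-loop sets $x$ to an arbitrary value. Then each round proceeds as follows.

1. Read $a^kb$, moving one token from $x$ to $y$ for each $a$.
2. If $k$ is even, optionally visit a final state and reset $x$.
3. Move any number of tokens from $y$ to $x$, and then reset $y$.

Let $x_j$ be the value of $x$ when round $j$ starts. We have $k_j\le x_j$ and $x_{j+1}\le x_j$. If the round visits the final state, we also have $x_{j+1}\le k_j$. On an accepting run, the $x_j$ therefore stabilize at an even value, which equals $\limsup_jk_j$.

Conversely, a word in $L_{\mathrm{even}}$ is accepted as follows. Start with $x=\max_jk_j$ and always move all tokens back. After the last block that exceeds the limit superior, take the option in every round that attains it. The construction for $L_{\mathrm{odd}}$ is analogous. ∎

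## B Proof Details for Tame Büchi VASS

We prove Lemma 3.7 by turning the accelerations of $\varepsilon$-cycles into transitions. Let $\mathcal V$ have dimension $d$, and write $\mathbf e_i$ for the unit vectors.

**Guards.** Let $q\in Q$, $X\subseteq[1,d]$, and $i\notin X$. A vector $\mathbf g\in\mathbb N^{[1,d]\setminus X}$ is a *guard* for $(q,X,i)$ if, after deleting the counters in $X$, some run with label $\varepsilon$ leads from $(q,\mathbf g)$ to a configuration above $(q,\mathbf g+\mathbf e_i)$.

To bound guards, we use a result on vector addition systems without states. Such a system is a finite set $A\subseteq\mathbb Z^k$ of actions that are added to vectors in $\mathbb N^k$.

**Theorem B.1** (Leroux [19, Theorem 11.1]). *Let $a$ be the largest absolute value of an entry in $A$. For $\mathbf a\in A$, consider the upward closed set of all $\mathbf c\in\mathbb N^k$ such that $\mathbf c+\mathbf a\in\mathbb N^k$ and $\mathbf c$ is reachable from $\mathbf c+\mathbf a$. Its minimal elements have entries at most $(102k^2a^2)^{(15k^{k+2})^{k+2}}$.*

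We apply this to a system with one coordinate for each counter outside $X$, each state, and each $\varepsilon$-transition. A transition $t=(p,\varepsilon,\mathbf v,p')$ contributes the actions $\mathbf v-\mathbf e_p+\mathbf e_t$ and $\mathbf e_{p'}-\mathbf e_t$, with $\mathbf v$ restricted to the counters outside $X$. Each counter $j\notin X$ contributes the action $-\mathbf e_j$.

Now $\mathbf g$ is a guard if and only if $\mathbf g+\mathbf e_i+\mathbf e_q$ belongs to the set in Theorem B.1 for $\mathbf a=-\mathbf e_i$. Hence there is a bound $G$, doubly exponential in $|\mathcal V|$, such that truncating the entries of a guard at $G$ again gives a guard. Call a guard *small* if its entries are at most $G$.

Being a guard is a coverability question. By Rackoff's bound [25], a shortest covering run has length at most $s^{2^{\mathrm{poly}(d)}}$ if $s\ge2$ bounds the number of states, the updates, and the target. Small guards can therefore be recognized in exponential space.

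**The construction.** The *main states* of $\hat{\mathcal V}$ are the pairs $(q,X)$ with $X\subseteq[1,d]$. The initial state is $(q_0,\emptyset)$. The final states are the $(q,\emptyset)$ with $q\in F$. There are four kinds of moves, of which the last three have label $\varepsilon$.

- *Simulate:* perform a transition of $\mathcal V$ and keep $X$.
- *Refill:* increment a counter in $X$.
- *Forget:* go from $(q,X)$ to $(q,\emptyset)$.
- *Accelerate:* for a small guard $\mathbf g$ for $(q,X,i)$, go from $(q,X)$ to $(q,X\cup\{i\})$ through a new intermediate state, subtracting $\mathbf g$ and adding it back.

This Büchi VASS meets the size and space bounds of Lemma 3.7.

**The language.** For a configuration $\hat c=((q,X),\mathbf m)$, let $[\hat c]$ be $(q,\mathbf m)$ with the entries in $X$ replaced by $\omega$. We claim that
$$L(\hat c)=\bigcup_{c\le[\hat c]}L(c),\tag{1}$$
where $c$ ranges over configurations of $\mathcal V$. In particular, $L(\hat{\mathcal V})=L(\mathcal V)$.

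For "$\supseteq$", refill, forget, and simulate. For "$\subseteq$", consider a finite run with label $u$ from $\hat c$ to $\hat c'$, both in main states. Then for every $c'\le[\hat c']$, there is a run of $\mathcal V$ with label $u$ from some $c\le[\hat c]$ to a configuration above $c'$. By monotonicity, it suffices to check this for single moves. It is immediate for the first three kinds. For an acceleration, repeat the $\varepsilon$-cycle of the guard often enough, starting with large values on $X$.

Now cut an accepting run of $\hat{\mathcal V}$ at its final states. There we have $X=\emptyset$, so the cut points are ordinary configurations of $\mathcal V$. By monotonicity, the runs of $\mathcal V$ for the pieces can be concatenated to an accepting run with the same label. This proves (1).

**Tameness.** An intermediate state has a single outgoing transition, which is always enabled. So it suffices to consider a configuration $\hat c$ in a main state and a letter $a$.

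Take two copies of $\mathcal V$ that contain only the $\varepsilon$-transitions, and let the $a$-transitions lead from the first copy to the second. Build the Karp–Miller tree [12] of this VASS with root $[\hat c]$ in the first copy. Recall that a child is obtained by applying a transition, which gives some $(q,\mathbf m)$, and then raising to $\omega$ each entry in which $\mathbf m$ strictly exceeds an ancestor lying below $(q,\mathbf m)$. The tree is finite. Every configuration that is reachable from a configuration below the root lies below some node.

We claim that every node has the form $[\hat c']$, where $\hat c'$ is reachable from $\hat c$ with label $\varepsilon$ for nodes in the first copy, and with label $a$ for nodes in the second. Applying a transition is matched by refilling and simulating. Suppose next that entry $i$ of $(q,\mathbf m)$ is raised, and let $X$ be the set of $\omega$-entries of $\mathbf m$. The path from the responsible ancestor stays in one copy, so it is an $\varepsilon$-cycle. Outside $X$, it can be executed from $\mathbf m$ and has effect at least $\mathbf e_i$. Thus, for every $X'\supseteq X$ with $i\notin X'$, the restriction of $\mathbf m$ is a guard for $(q,X',i)$ and lies above a small guard. So $\hat{\mathcal V}$ can accelerate the raised entries one after the other, which proves the claim.

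Let $\operatorname{succ}(\hat c,a)$ contain one such $\hat c'$ for each node in the second copy. Clearly $L(\hat c')\subseteq a^{-1}L(\hat c)$. Conversely, let $aw\in L(\hat c)$. By (1), $\mathcal V$ accepts $aw$ from some $c\le[\hat c]$. After reading $a$, the accepting run lies below one of the nodes $[\hat c']$ in the second copy. By (1) again, $w\in L(\hat c')$. Hence $\hat{\mathcal V}$ is tame. ∎
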